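\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\ep}{\hfill {\vrule height 10pt width 8pt depth 0pt}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Spectral Stability\\ for Unitary Network Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the spectral stability theorem of Asch, Bourget and Joye for short range perturbations of translation invariant unitary operators on $\bZ^d$. Mourre theory and stratifications are replaced by one elementary propagation estimate, which remains valid at band crossings. We obtain all the spectral conclusions of the theorem under a weaker hypothesis, and we correct an auxiliary assertion in its analytic part.
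\end{abstract}

\section{Introduction}

Unitary network models describe a quantum particle moving on a lattice in discrete time. They appear as quantum walks in quantum computing, \cite{ke}, as the Chalker-Coddington model of the quantum Hall transition, \cite{cc}, and as CMV matrices in the theory of orthogonal polynomials, \cite{cmv}. In a homogeneous medium one time step is given, in the Fourier variable, by multiplication by a unitary matrix $M(x)$, and the spectrum can be read off from the eigenvalues of this matrix. One wants to know how much of this picture survives a perturbation which decays at infinity.

Asch, Bourget and Joye answered this question in \cite[Theorem 3.4]{abj}. Away from the crossings and critical points of the eigenvalues of $M(x)$, a short range perturbation preserves the absolutely continuous spectrum, creates no singular continuous spectrum, and creates locally finitely many eigenvalues. For analytic $M$ they state that there is no singular continuous spectrum at all. Their proof constructs a conjugate operator, checks fractional regularity with respect to it by a criterion from \cite{abmg}, and applies the unitary Mourre theory of \cite{abc}. For the analytic case it refers to the work of G\'erard and Nier, \cite{gn}, which rests on stratifications of subanalytic sets; the conjugate operator of \cite{gn} has since been revised in \cite{gn2}. See \cite{rst, msw} for later results on one dimensional walks.\\

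The purpose of this paper is to prove the theorem directly. We call $\lambda$ a threshold if zero is an average of the group velocities in the eigenspace of some $M(x)$ for $\lambda$. If $\lambda$ is not a threshold, then near each $x$ all these velocities point into one half space. A second order Taylor polynomial of the symbol at an imaginary shift of $x$ is then a strict contraction, and this gives a propagation estimate. The estimate shows that the singular spectral projection near $\lambda$ has finite rank. No eigenvalue of $M(x)$ is differentiated in this argument, so crossings need no separate treatment. Finally, thresholds are critical values of a Rayleigh quotient, and so they are finite in number when $M$ is analytic.

Beyond basic spectral theory, including Weyl's theorem, the only result we quote is the Morse-Sard theorem for real analytic scalar functions, \cite{ss}. It serves only to show that the thresholds are finite rather than countable in number. One auxiliary assertion in the analytic part of \cite[Theorem 3.4]{abj} is false as printed; Remark \ref{correction} gives a counterexample and says what replaces it. The method of \cite{abj} also yields a limiting absorption principle, which is not part of the theorem and which we do not address.

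Several of the ideas are borrowed. The splitting into incoming and outgoing states is due to Enss, \cite{e}, and we use it in the compactness form developed in \cite{mo, da, pe}. Our propagation estimate is a minimal velocity bound, cf.\ \cite{hss}, and the use of a truncated Taylor expansion of a complex deformation goes back to \cite{jmp}. Positivity of a directional derivative on a multiple eigenspace is Ivrii's microhyperbolicity condition, \cite{iv}; it also appears in \cite{bz}, and in \cite{gn, gn2}, where the direction is supplied by the stratification. What we add is the block matrix estimate that makes these ideas work in a few lines for $C^3$ unitary symbols with crossings, and the reduction of the thresholds to one scalar function.

Section \ref{models} fixes the setting. The result, Theorem \ref{main}, is stated and proved in Section \ref{stability}, and Section \ref{app} applies it to two standard models.

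\section{Unitary Network Models}\label{models}

We identify $l^2(\bZ^d;\bC^{d'})$ with $L^2(\bT^d;\bC^{d'})$, $\bT=\bR/2\pi\bZ$, by $|j\ket\leftrightarrow e^{ij\cdot x}$. Finitely supported vectors are then trigonometric polynomials, and the position operator is $J=-i\nabla$. A matrix valued function on $\bT^d$ and the associated multiplication operator are denoted by the same letter. We write $\bS$ for the unit circle, and $1_{|J|\le r}$, $1_{\nu\cdot J\ge0}$, etc.\ for spectral projections of $J$.

The models we consider are the unitary operators
\[
U=M{\bf C},\qquad M\in C^3(\bT^d;U(d')),\qquad {\bf C}=\sum_{j\in\bZ^d}C(j)\otimes|j\ket\bra j|,\quad C(j)\in U(d').
\]

\begin{defin}[\cite{abj}]
${\bf C}$ is regular if, for some $0<a<b<\infty$, the function $h(r)=\sup_{ar\le|j|\le br}\|C(j)-1\|$ is integrable on $[1,\infty)$.
\end{defin}

\begin{lem}\label{decay}
Let ${\bf C}$ be regular and $\mu(s)=\sup_{|j|\ge s}\|C(j)-1\|$. Then $\sum_{n\ge1}\mu(cn)<\infty$ for every $c>0$. In particular, ${\bf C}-1$ is compact.
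\end{lem}
{\bf Proof:} If $|j|\ge s\ge b$, then $h\ge\|C(j)-1\|$ on $[\,|j|/b,|j|/a\,]\subset[s/b,\infty)$. Hence $\mu(s)\log(b/a)\le\int_{s/b}^\infty h(r)\,dr/r$, and by Fubini's theorem
\[
\log(b/a)\int_b^\infty\mu(s)\,ds\le b\int_1^\infty h(r)\,dr<\infty .
\]
Since $\mu$ is nonincreasing, the claims follow.\ep

\section{Spectral Stability for Unitary Matrix Valued Multiplication Operators}\label{stability}

We first recall the hypothesis used in \cite{abj}, and then introduce the one we work with.

\begin{defin}[\cite{abj}]\label{good}
An open set $\Delta\subset\bS$ is $M$-good if the closure of $\{x;\ \sigma(M(x))\cap\Delta\neq\emptyset\}$ is covered by finitely many disjoint connected open sets, on each of which $M(x)$ has a constant number of distinct eigenvalues $\lambda_k(x)$, differentiable in $x$ and with $\nabla\lambda_k(x)\neq0$.
\end{defin}

The velocity $V(x)=-iM(x)^*\nabla M(x)$ is a $d$-tuple of hermitian matrices. For $\lambda\in\bS$ and $x\in\bT^d$ let
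\[
{\cal V}(\lambda,x)=\big\{\tr(\rho V(x));\ \rho\ge0,\ \tr\rho=1,\ M(x)\rho=\lambda\rho\big\}\subset\bR^d,
\]
where $\rho$ runs over $d'\times d'$ matrices. This set is compact and convex. It is empty unless $\lambda$ is an eigenvalue of $M(x)$.

\begin{defin}\label{thresholds}
The set of thresholds of $M$ is
\[
\tau_M=\{\lambda\in\bS;\ 0\in{\cal V}(\lambda,x)\ \mbox{for some}\ x\in\bT^d\}.
\]
\end{defin}
Being the projection of a compact set of triples $(\lambda,x,\rho)$, the set $\tau_M$ is closed.

\begin{thm}\label{main}
Let $M\in C^3(\bT^d;U(d'))$, let ${\bf C}$ be regular and $U=M{\bf C}$. Let $\Delta$ be an open subset of $\bS\setminus\tau_M$; every $M$-good set is of this kind. Then
\begin{enumerate}
\item $\sigma_{sc}(U)\cap\Delta=\emptyset$ and $\sigma_{ac}(U)\cap\Delta=\sigma_{ac}(M)\cap\Delta$,
\item every compact subset of $\Delta$ contains finitely many eigenvalues of $U$, each of finite multiplicity.
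\end{enumerate}
If $M$ is analytic, then $\tau_M$ is finite and $\sigma_{sc}(U)=\emptyset$.
\end{thm}

\begin{rem}\label{correction}
For analytic $M$, \cite[Theorem 3.4]{abj} asserts that there is a discrete set such that every open $\Delta$ whose closure lies in $\sigma(M)$ and avoids this set is $M$-good. This cannot hold in general. Take the free walk on $\bZ^2$,
\[
M(x)=\mathrm{diag}(e^{ix_1},e^{-ix_1},e^{ix_2},e^{-ix_2}),\qquad\sigma(M)=\bS .
\]
Any $e^{i\theta}$ is an eigenvalue at $x=(\theta,\theta)$. There are at most two distinct eigenvalues at this point, and four at points arbitrarily close to it. So no nonempty open set is $M$-good.

The role of that assertion is to give conclusions 1 and 2 outside a discrete set, and hence $\sigma_{sc}(U)=\emptyset$. Theorem \ref{main} gives these for every analytic $M$. It therefore contains all the spectral statements of \cite[Theorem 3.4]{abj}.
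\end{rem}

The proof has two parts. We show that states which escape at a positive speed are invisible, up to a compact operator, to the singular subspace of $U$. We then show that away from $\tau_M$ every state splits into such states.

\subsection{A General Compactness Criterion}

Let $E(\cdot)$ be the spectral measure of $U$, and $E_s$ the orthogonal projection on its singular subspace, the sum of the pure point and singular continuous subspaces.

\begin{defin}\label{outgoing}
A bounded operator $P$ is outgoing (upper sign) or incoming (lower sign) if it maps trigonometric polynomials into the domain of $|J|$, and there are $c,K>0$ such that
\begin{equation}\label{escape}
\|1_{|J|\le cn}\,M^{\pm n}P\|\le Kn^{-2}\qquad(n\ge1).
\end{equation}
\end{defin}

\begin{prop}\label{cook}
If ${\bf C}$ is regular and $P$ is outgoing or incoming, then $E_sP$ is compact.
\end{prop}
{\bf Proof:} For $n\in\bZ$ set $W_n=U^{-n}M^n$. The differences
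\[
W_{n+1}-W_n=U^{-n-1}M(1-{\bf C})M^n
\]
are compact. By (\ref{escape}),
\[
\|(1-{\bf C})M^{\pm n}P\|\le 2Kn^{-2}+\|P\|\,\mu(cn)\qquad(n\ge1),
\]
which is summable by Lemma \ref{decay}. So $W_nP$ converges in norm as $n\to\pm\infty$ to an operator $Z$, and $Z-P$ is compact. It remains to show that $E_sZ=0$.

Let $u$ be a trigonometric polynomial and $\psi=Pu$. Since $U^kW_{n+k}=W_nM^k$,
\[
\bra Zu,U^kZu\ket=\lim_{n\to\pm\infty}\bra W_n\psi,U^kW_{n+k}\psi\ket=\bra\psi,M^k\psi\ket\qquad(k\in\bZ).
\]
The modulus of the right hand side is even in $k$, and for $k\ge1$
\[
|\bra\psi,M^{\pm k}\psi\ket|\le\|\psi\|\left(\|1_{|J|\le ck}M^{\pm k}Pu\|+\|1_{|J|>ck}\psi\|\right)=O(1/k),
\]
by (\ref{escape}) and because $\psi$ is in the domain of $|J|$. Thus the spectral measure of $Zu$ for $U$ has square summable Fourier coefficients, so it is absolutely continuous. Hence $E_sZu=0$, and $E_sZ=0$ by density.\ep

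\subsection{Proof of Theorem \ref{main}}

The main step is the following propagation estimate.

\begin{prop}\label{propagation}
Let $O\subset\bT^d$ be open, and let $\pi(x)$, $x\in O$, be a $C^3$ family of orthogonal projections commuting with $M(x)$. Suppose that for a unit vector $\nu\in\bR^d$ and some $c>0$
\begin{equation}\label{positive}
\pi\,(\nu\cdot V)\,\pi\ge3c\,\pi\qquad\mbox{on}\ O .
\end{equation}
Then for $\chi\in C_0^\infty(O)$, the operator $\chi\pi\,1_{\nu\cdot J\ge0}$ is outgoing and $\chi\pi\,1_{\nu\cdot J<0}$ is incoming.
\end{prop}
{\bf Proof:} Both operators map trigonometric polynomials to $C^3$ functions, so only (\ref{escape}) has to be proved. The velocity of $M^*$ is $-MVM^*$, so that (\ref{positive}) also holds for the pair $(M^*,-\nu)$. It therefore suffices to treat the first operator.

Write $\partial=\nu\cdot\nabla$, $A=\nu\cdot J=-i\partial$ and $D=\partial_\eps-i\partial$. For a $C^3$ function $F$ on $O$ put
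\begin{equation}\label{taylor}
F_\eps=F+i\eps\,\partial F-\frac{\eps^2}{2}\,\partial^2F,\qquad\mbox{so that}\qquad DF_\eps=\frac{i\eps^2}{2}\,\partial^3F .
\end{equation}
This is a substitute for $F(x+i\eps\nu)$. We apply it to $\chi$ and to $T=M\pi$. All estimates below are uniform in $x\in\mathrm{supp}\,\chi$.

{\it Step 1: $T_\eps$ is a strict contraction.} Differentiating $\pi^2=\pi$ gives $\pi(\partial\pi)\pi=0$. Together with $\partial M=iM(\nu\cdot V)$, this yields
\[
\pi T_\eps\pi=M\pi(1-\eps\,\nu\cdot V)\pi+O(\eps^2).
\]
For small $\eps\geq0$ we have $0\le\pi(1-\eps\,\nu\cdot V)\pi\le1-3c\eps$ by (\ref{positive}). The other three blocks of $T_\eps$ with respect to $\pi$ and $1-\pi$ are $O(\eps)$, since they vanish at $\eps=0$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, so $\|T_\eps\|^2\le1-6c\eps+O(\eps^2)$. Hence there is $\eps_0>0$ such that
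\begin{equation}\label{contraction}
\|T_\eps\|\le e^{-2c\eps}\qquad(0\le\eps\le\eps_0).
\end{equation}

{\it Step 2: deformation.} Fix $n\ge1$ and let $Y(\eps)=(T_\eps)^n\chi_\eps$, extended by zero outside $O$. It is $C^1$ in $(\eps,x)$, and $Y(0)=M^n\chi\pi$. By (\ref{taylor}), (\ref{contraction}) and the product rule for $D$, there is $K$ independent of $n$ such that
\[
\|Y(\eps)\|\le Ke^{-2c\eps n},\qquad\|DY(\eps)\|\le Kn\eps^2e^{-2c\eps n}\qquad(0\le\eps\le\eps_0).
\]
Let $u,v$ be trigonometric polynomials of norm one, in the ranges of $1_{A\ge0}$ and $1_{|J|\le cn}$ respectively. Then $\|e^{-\eps A}u\|\le1$ and $\|e^{\eps A}v\|\le e^{c\eps n}$. Since $[A,Y]=-i\partial Y$, the function
\[
g(\eps)=\bra e^{\eps A}v,\,Y(\eps)\,e^{-\eps A}u\ket\quad\mbox{satisfies}\quad g'(\eps)=\bra e^{\eps A}v,\,(DY)(\eps)\,e^{-\eps A}u\ket .
\]
Consequently
\begin{align*}
|\bra v,M^n\chi\pi\,u\ket|=|g(0)|&\le|g(\eps_0)|+\int_0^{\eps_0}|g'(\eps)|\,d\eps\\
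&\le Ke^{-c\eps_0n}+Kn\int_0^\infty\eps^2e^{-c\eps n}\,d\eps=Ke^{-c\eps_0n}+\frac{2K}{c^3n^2}.
\end{align*}
Taking the supremum over $u$ and $v$ gives (\ref{escape}).\ep\\

Combining the two propositions, we control the singular spectrum away from the thresholds.

\begin{prop}\label{finiterank}
If ${\bf C}$ is regular, every $\lambda\in\bS\setminus\tau_M$ has a neighborhood $I$ in $\bS$ such that $E_sE(I)$ has finite rank.
\end{prop}
{\bf Proof:} Let $x_0\in\bT^d$. Choose $\delta>0$ such that $M(x_0)$ has no eigenvalue $z$ with $0<|z-\lambda|\le\delta$, and let $\pi(x)$ be the spectral projection of $M(x)$ for the disc $|z-\lambda|<\delta$. By Cauchy's formula $\pi$ is $C^3$ near $x_0$. Also $1-\pi=(M-\lambda)R$, where $R(x)$ is the inverse of $M(x)-\lambda$ on the range of $1-\pi(x)$, extended by zero on the range of $\pi(x)$. Note that $\|R(x)\|\le1/\delta$.

The compact convex set ${\cal V}(\lambda,x_0)$ does not contain $0$. So there are a unit vector $\nu$ and $c>0$ such that $\nu\cdot\xi\ge4c$ for all $\xi\in{\cal V}(\lambda,x_0)$; if the set is empty, any choice will do. Taking $\rho$ of rank one, we get $\pi(\nu\cdot V)\pi\ge4c\,\pi$ at $x_0$. By continuity, (\ref{positive}) holds on a neighborhood $O$ of $x_0$.

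Cover $\bT^d$ by finitely many such neighborhoods $O_l$, with corresponding $\pi_l$ and $R_l$, and take a smooth partition of unity $\{\chi_l\}$ subordinate to them. Then
\[
1=G+(M-\lambda)Q,\qquad G=\sum_l\chi_l\pi_l,\qquad Q=\sum_l\chi_lR_l .
\]
By Proposition \ref{propagation}, each $\chi_l\pi_l$ is the sum of an outgoing and an incoming operator. By Proposition \ref{cook}, $E_sG$ is compact.

Let $I=\{z\in\bS;\ |z-\lambda|<r\}$ with $r>0$ and $r\|Q\|\le1/2$. The projection $F=E_sE(I)$ satisfies
\[
F=FG+F(M-U)Q+F(U-\lambda)Q .
\]
The first two terms are compact, and the third has norm at most $1/2$. An infinite orthonormal sequence $(u_n)$ in the range of $F$ would thus give $1=\|Fu_n\|\le1/2+o(1)$. So $F$ has finite rank.\ep\\

It remains to locate the thresholds. We use the following theorem of J.~and V.~Sou\v{c}ek, \cite{ss}: {\it a real valued, real analytic function on an open subset of $\bR^N$ takes finitely many values on any compact set of its critical points.}

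\begin{lem}\label{tau}
i) An $M$-good set does not meet $\tau_M$.\\
ii) If $M$ is analytic, then $\tau_M$ is finite.
\end{lem}
{\bf Proof:} i) Let $\lambda$ belong to an $M$-good set and be an eigenvalue of $M(x)$, so that $\lambda=\lambda_k(x)$ as in Definition \ref{good}. The eigenprojection $\pi_k=\prod_{l\ne k}(M-\lambda_l)/(\lambda_k-\lambda_l)$ is differentiable. Differentiating $M\pi_k=\lambda_k\pi_k$ and multiplying by $\pi_k$ on the left, we get $\pi_k(\nabla M)\pi_k=(\nabla\lambda_k)\pi_k$. Hence ${\cal V}(\lambda,x)$ consists of the single vector $-i\bar\lambda\,\nabla\lambda_k(x)\neq0$.

ii) For $x\in\bR^d$ and nonzero complex $d'\times d'$ matrices $w$, consider the real analytic function
\[
f(x,w)=\frac{\tr(w^*M(x)w)}{\tr(w^*w)} .
\]
Let $\lambda\in\tau_M$. Take $x\in[0,2\pi]^d$ and $\rho$ as in the definition of $\tau_M$, and put $w=\rho^{1/2}$. Then $\tr(w^*w)=1$ and $(M(x)-\lambda)w=0$. As $M(x)$ is normal, also $w^*(M(x)-\lambda)=0$. So $f(x,w)=\lambda$, and the differential of $f$ in $w$ vanishes at $(x,w)$. Moreover $\nabla_xf(x,w)=i\lambda\tr(\rho V(x))=0$. Thus $\mathrm{Re}\,\lambda$ is the value of $\mathrm{Re}\,f$ at a critical point in the compact set $[0,2\pi]^d\times\{\tr(w^*w)=1\}$. There are finitely many such values, and each comes from at most two points of $\bS$.\ep\\

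\noindent{\bf End of the proof of Theorem \ref{main}:} By Lemma \ref{tau}, $M$-good sets are contained in $\bS\setminus\tau_M$. By Proposition \ref{finiterank}, $E_sE(\Delta')$ has finite rank for every compact $\Delta'\subset\bS\setminus\tau_M$, and so its range is spanned by finitely many eigenvectors. This gives conclusion 2 and $\sigma_{sc}(U)\cap\Delta=\emptyset$.

It also shows that the singular part of $U$ has no essential spectrum in $\Delta$. Since $\sigma_{ac}(U)$ has no isolated points, $\sigma_{ac}(U)\cap\Delta=\sigma_{ess}(U)\cap\Delta$. The case ${\bf C}=1$ gives the same identity for $M$. As $U-M$ is compact, $\sigma_{ess}(U)=\sigma_{ess}(M)$ by Weyl's theorem, and conclusion 1 follows.

Finally, the singular continuous spectral measures of $U$ are carried by $\tau_M$. If $M$ is analytic, this set is finite, so they vanish.\ep

\begin{rem}
For $\sigma_{sc}(U)=\emptyset$ it is enough that $\tau_M$ be countable, and this does not require \cite{ss}. Indeed, a real analytic function $g$ on a second countable analytic manifold has countably many critical values, by induction on the dimension. In a connected chart where $g$ is not constant, each critical point lies on one of the countably many analytic hypersurfaces $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\ne0\}$, $|\alpha|\ge1$, as one sees from a nonzero derivative of lowest positive order at that point. The point is critical for the restriction of $g$ to this hypersurface.
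\end{rem}

\section{Applications}\label{app}

\subsection{Symmetric Quantum Walks}

Label the basis of $\bC^{2d}$ by $|\pm k\ket$, $1\le k\le d$. The symmetric walk on $\bZ^d$ with coins $C_\infty C(j)$, where $C_\infty\in U(2d)$, is $U=M{\bf C}$ with
\[
M(x)=\mathrm{diag}(e^{ix_1},e^{-ix_1},\dots,e^{ix_d},e^{-ix_d})\,C_\infty .
\]

\begin{cor}
If ${\bf C}$ is regular, then $\sigma_{sc}(U)=\emptyset$, and the eigenvalues of $U$ can accumulate, or have infinite multiplicity, only at points of the finite set $\tau_M$. A point $\lambda$ belongs to $\tau_M$ if and only if there are $x\in\bT^d$ and a nonzero matrix $\rho\ge0$ with $M(x)\rho=\lambda\rho$ and $\rho_{k,k}=\rho_{-k,-k}$ for all $k$.
\end{cor}
{\bf Proof:} The symbol is analytic, so Theorem \ref{main} applies. We have $V_k=M^*\big(|k\ket\bra k|-|{-k}\ket\bra{-k}|\big)M$. If $M\rho=\lambda\rho$, then $M\rho M^*=\rho$, and so $\tr(\rho V_k)=\rho_{k,k}-\rho_{-k,-k}$.\ep\\

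For $C_\infty=1$, the vectors $|k\ket$ and $|{-k}\ket$ share an eigenvalue only if it equals $\pm1$, so that $\tau_M=\{1,-1\}$. In the example of Remark \ref{correction}, which has no nonempty $M$-good set, conclusions 1 and 2 therefore hold on all of $\bS\setminus\{1,-1\}$.

\subsection{Chalker-Coddington Model}

In \cite[Section 2.2]{abj} this model is brought to the form ${\bf D}M$. Here $M$ is a trigonometric polynomial on $\bT^2$ with values in $U(4)$, and ${\bf D}$ is a diagonal unitary operator. Since ${\bf D}M={\bf D}(M{\bf D}){\bf D}^{-1}$, the analytic case of Theorem \ref{main} applies whenever ${\bf D}$ is regular.

\end{document}
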